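\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Scan}{\texttt{Scan}}
\newcommand{\Probe}{\texttt{Probe}}
\newcommand{\Halve}{\texttt{Halve}}
\newcommand{\Find}{\texttt{Find}}

\title{Finding monotone patterns at every distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many queries are needed to find an increasing subsequence of length $k$ in a function $f\colon[n]\to\R$ that is $\eps$-far from having none. For fixed $k$ and all $1/n\le\eps\le\eps_0(k)$, our bounds match up to factors polylogarithmic in $1/\eps$. The non-adaptive complexity is given by an explicit recurrence, and the lower bound holds for testers with two-sided error. For large $n$ it equals $\widetilde\Theta(\eps^{-b(k)}(\log n)^{\lfloor\log_2k\rfloor})$, where $b(2),b(3),\ldots=1,2,1,\frac32,2,3,1,\frac43,\ldots$. The adaptive complexity is $\widetilde\Theta(\eps^{-1}\log n)$ for every $k$. Earlier work of Ben-Eliezer, Canonne, Letzter and Waingarten (2019) and of Ben-Eliezer, Letzter and Waingarten (2022) was tight only for constant $\eps$ and, in the non-adaptive case, only for one-sided error. We also reduce the dependence on $k$ from $k^{O(k^2)}$ to $k^{O(\log^2k)}$.
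\end{abstract}

\section{Introduction}

Let $k\ge2$ and $f\colon[n]\to\R$. A \emph{$k$-chain} of $f$, also called a $(12\dots k)$-pattern, is a set of indices $x_1<\dots<x_k$ with $f(x_1)<\dots<f(x_k)$. The function is \emph{$(12\dots k)$-free} if it has no $k$-chain, and \emph{$\eps$-far} from free if at least $\eps n$ values must be changed to make it free. Newman, Rabinovich, Rajendraprasad and Sohler~\cite{NRRS17} introduced the following problem, which for $k=2$ is monotonicity testing.
\begin{quote}\itshape
Given query access to a function $f$ that is $\eps$-far from $(12\dots k)$-free, how many queries are needed for the queried entries to contain a $k$-chain with probability at least $9/10$?
\end{quote}
A solution gives a tester with one-sided error. A general (two-sided) \emph{$\eps$-tester} need only accept free functions and reject $\eps$-far ones, each with probability $2/3$. An algorithm is \emph{non-adaptive} if it chooses all of its queries in advance.

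Throughout, $h=\lfloor\log_2k\rfloor$. Ben-Eliezer, Canonne, Letzter and Waingarten~\cite{BCLW19} gave a non-adaptive algorithm with
\begin{equation}\label{eq:old}
(k\log(1/\eps))^{O(k^2)}\cdot\eps^{-h-1}(\log n)^h
\end{equation}
queries. They also proved that, for constant $\eps$, non-adaptive algorithms with one-sided error need $\Omega((\log n)^h)$ queries. This leaves a gap of $\eps^{-h}$ even against a lower bound linear in $1/\eps$, and it leaves open whether two-sided error helps.

We settle both points. Put $L=\lceil\log_2n\rceil+1$ and define, for $\eps\in(0,1]$,
\begin{equation}\label{eq:rec}
Q_1(\eps)=\frac1\eps,\qquad
Q_k(\eps)=L\cdot\max_{1\le j<k}\ \max_{\eps\le\delta\le1}\ \frac\delta\eps\,\min\{Q_j(\delta),\,Q_{k-j}(\eps)\}.
\end{equation}
For example, $Q_2=L/\eps$ and $Q_3=\min\{L/\eps^2,L^2/\eps\}$. We assume $\eps\le1/2$ in all theorems. The notations $\tO,\tOm,\widetilde\Theta$ hide constants and powers of $\log(1/\eps)$, both depending only on $k$. They never hide a function of $n$.

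\begin{theorem}\label{thm:ub}
Fix $k\ge2$. For all $n$ and $\eps$, there is a non-adaptive algorithm that makes $\tO(Q_k(\eps))$ queries and finds a $k$-chain, with probability at least $9/10$, in every $f\colon[n]\to\R$ that is $\eps$-far from $(12\dots k)$-free.
\end{theorem}

\begin{theorem}\label{thm:lb}
Fix $k\ge2$. There is $\eps_0>0$ such that, for all $n$ and all $1/n\le\eps\le\eps_0$, every non-adaptive $\eps$-tester for $(12\dots k)$-freeness makes $\tOm(Q_k(\eps))$ queries, even with two-sided error.
\end{theorem}

For large $n$ the recurrence has a monomial solution. Let $b(1)=1$ and
\begin{equation}\label{eq:b}
b(k)=1+\max_{k/2\le j\le k-2^{h-1}}\ b(k-j)\cdot\begin{cases}1-1/b(j)&\text{if }j<2^h,\\1&\text{if }j\ge2^h.\end{cases}
\end{equation}

\begin{corollary}\label{cor:b}
Fix $k\ge2$. If $\eps\le\eps_0$ and $\log n\ge\eps^{-h}$, then the non-adaptive query complexity, with one-sided or two-sided error, is $\widetilde\Theta(\eps^{-b(k)}(\log n)^h)$.
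\end{corollary}
\[
\begin{array}{c|cc|cccc|cccccccc|c}
k&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
b(k)&1&2&1&3/2&2&3&1&4/3&3/2&7/4&2&5/2&3&4&1
\end{array}
\]
It follows from \eqref{eq:b} by induction that $b(2^h)=1$, that $b(2^h+1)=1+1/h$, and that $b(k)=h+1$ exactly when $k=2^{h+1}-1$. So the power of $1/\eps$ in \eqref{eq:old} can be lowered unless $k+1$ is a power of two. In that remaining case we obtain bounds that match up to a constant, from an algorithm that also improves the dependence on $k$.

\begin{theorem}\label{thm:k}
For all $k\ge2$, $n$ and $\eps$, the problem can be solved non-adaptively with $k^{O(\log^2k)}\eps^{-h-1}(\log n)^h$ queries. For fixed $k=2^{h+1}-1$, sufficiently small $\eps$ and $\log n\ge\eps^{-h-1}$, every non-adaptive $\eps$-tester makes $\Omega_k(\eps^{-h-1}(\log n)^h)$ queries.
\end{theorem}

For adaptive algorithms, Ben-Eliezer, Letzter and Waingarten~\cite{BLW22} achieved $((k\log(1/\eps))^k/\eps)^{O(k)}\log n$ queries. We show that adaptivity removes the extra powers of $1/\eps$ as well as those of $\log n$.

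\begin{theorem}\label{thm:ad}
Fix $k\ge2$. For all $n$ and $\eps$, the problem can be solved adaptively with $\tO(\eps^{-1}\log n)$ queries.
\end{theorem}

This matches the known bound $\Omega_k(\eps^{-1}\log(\eps n))$, which follows from~\cite{CS14} by a reduction of~\cite{NRRS17} (see~\cite{BLW22}).

We do not determine the exact powers of $\log(1/\eps)$, except in the case covered by Theorem~\ref{thm:k}. The range $\eps>\eps_0(k)$ and the optimal dependence on $k$ also remain open.

\subsection{Related work}

Monotonicity on the line can be tested with $O(\eps^{-1}\log n)$ queries~\cite{EKKRV00}, and this is essentially optimal~\cite{F04,CS14}. The first algorithm for general $k$ made $(\eps^{-1}\log n)^{O(k^2)}$ queries~\cite{NRRS17}. The papers closest to ours are~\cite{BCLW19} and~\cite{BLW22}. Chandramouleeswaran, Mishra and Varma~\cite{CMV26} recently transferred their bounds to arrays with few distinct values by a black-box reduction. Non-monotone patterns need polynomially many non-adaptive queries with one-sided error~\cite{NRRS17,BC18}, but only $n^{o(1)}$ adaptive ones~\cite{NV24}.

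Newman and Varma~\cite{NV21} used ideas from~\cite{BCLW19} to prove a two-sided, non-adaptive lower bound of $(\log n)^{\Omega(\log(1/\eps))}$ for estimating the length of the longest increasing subsequence to within $\eps n$. That is a different problem, but it is the nearest precedent for our use of a recursively defined pair of indistinguishable distributions.

\subsection{Our techniques: Upper bound}

Here is an informal reading of \eqref{eq:rec}. Suppose that the chains have $j$ points in the left half of a dyadic block of unknown size, and $k-j$ points in its right half. Suppose also that the left parts are concentrated, with density $\delta$, in an $\eps/\delta$ fraction of the left half. About $\delta/\eps$ attempts are needed to hit that fraction. One strategy guesses the size of the block and solves the $j$-problem in every attempt, at cost $L(\delta/\eps)Q_j(\delta)$. Another makes $\delta/\eps$ unrelated attempts and solves the $(k-j)$-problem at every scale around each of them, at cost $L(\delta/\eps)Q_{k-j}(\eps)$. The algorithm takes the better strategy, while the input chooses $j$ and $\delta$.

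The proof has two ingredients. The first is a dichotomy: either a cheap procedure finds a chain, or many chains use only a few scales around any point. It builds on the rematching and growing suffixes of~\cite{BCLW19}. The second is a gluing lemma, which replaces the median argument of~\cite{NRRS17,BCLW19} by thresholds in the style of patience sorting. It joins all the pieces along a path of the dyadic tree at once, and loses only $\poly(k)$. Sampling at all scales around a random point, and recursing, is the scheme of~\cite{BCLW19}. We let the number of points vary and divide the budget accordingly, as in Levin's work investment strategy (see~\cite{G17}).

The adaptive algorithm uses an insight of~\cite{BLW22}: an increasing pair that encloses many chains helps to find one. We exploit such a pair by binary search, which avoids any polynomial loss in $\eps$.

\subsection{Our techniques: Lower bound}

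The hard inputs realize the situation above. We hide a gadget for $j$ in one random cell of the left half of a block, and put a gadget for $k-j$ in the right half. Each gadget carries a bit, and the two distributions differ only in the parity of these bits. A tester must therefore learn both bits in the same block. To bound the chance of this, we subsample the query set and count branching nodes in the dyadic tree. This extends the counting of binary profiles in~\cite{BCLW19}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and analyzes the recurrence. Section~\ref{sec:struct} contains the structural results and Section~\ref{sec:alg} the algorithms. The lower bounds are in Section~\ref{sec:lb}, which does not depend on Sections~\ref{sec:struct} and~\ref{sec:alg}.

\subsection{Notation and Preliminaries}\label{sec:prelim}

Logarithms are in base 2. A \emph{family} $\calP$ is a set of pairwise disjoint chains of equal length, and $E(\calP)$ is their union. A function that is $\eps$-far from $(12\dots k)$-free has a family of at least $\eps n/k$ $k$-chains~\cite[Section~2.1]{BCLW19}. Conversely, a family of $\eps n$ $k$-chains makes a function $\eps$-far. The \emph{links} of a chain $x_1<\dots<x_s$ are the pairs $(x_a,x_{a+1})$, and $a$ is the \emph{rank} of the link. A \emph{segment} is a run of consecutive points of a chain.

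Let $N=2^L$, so that $2n\le N<4n$. Our algorithms pick a uniform \emph{offset} in $\{0,\dots,N/2-1\}$ and place $[n]$ inside $I_0=\{0,\dots,N-1\}$, starting at that offset. The other points of $I_0$ are never queried and belong to no chain.

A \emph{block} is a dyadic subinterval of $I_0$. A block $v$ with $|v|>1$ has a left half $v^0$ and a right half $v^1$, and each point lies in $L$ such blocks. The block $v$ \emph{splits} a link or a chain that meets both of its halves. It splits at most one link of each chain. The \emph{top block} of a chain is the smallest block containing it. A \emph{splitting block} of a family is one that splits some member.

Let $\kappa=O(k\log k)$ be the least power of two with $2(\log\kappa+2)/\kappa\le1/(200k)$. The \emph{core} $v^\circ$ is the block formed by the last $\max\{1,|v|/\kappa\}$ points of $v^0$.

\begin{definition}
A family is \emph{wide} if $x\le\min v^\circ$ whenever a block $v$ splits one of its links $(x,y)$. It is \emph{$K$-sparse} if, for each block $J$, its splitting blocks contained in $J$ have total size at most $K|J|$. It has \emph{depth} at most $K$ if each point lies in at most $K$ splitting blocks.
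\end{definition}

All three properties pass to families of segments. Write $w_k(\eps)=\eps Q_k(\eps)$, so that $w_1=1$ and
\begin{equation}\label{eq:w}
w_k(\eps)=L\cdot\max_{1\le j<k}\ \max_{\eps\le\delta\le1}\ \min\{w_j(\delta),\,\delta Q_{k-j}(\eps)\}.
\end{equation}

\begin{lemma}\label{lem:Q}
For every $L\ge1$ and $\eps\in(0,1]$, the following hold.
\begin{enumerate}
\item[(a)] $Q_k(\eps)$ is non-decreasing in $k$, and $Q_2(\eps)=L/\eps$.
\item[(b)] $w_k(\eps)$ is non-increasing in $\eps$, and $w_k(\eps)\le L^{k-1}$.
\item[(c)] $Q_k(\eps/t)\le t^kQ_k(\eps)$ for $t\ge1$.
\item[(d)] If $L\ge\eps^{-h}$, then $Q_k(\eps)=L^h\eps^{-b(k)}$, and $1\le b(k)\le h+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts are by induction on $k$. For (a), compare the term $j$ of $Q_k$ with the term $j+1$ of $Q_{k+1}$. Part (b) is immediate from \eqref{eq:w}. For (c), compare the term $(j,\delta)$ of $Q_k(\eps/t)$ with the term $(j,\max\{\delta,\eps\})$ of $Q_k(\eps)$.

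For (d), consider first $j<k/2$. By (b), its terms are at most $LQ_j(\eps)$, which by (a) is the term $(k-j,\eps)$. So we may take $j\ge k/2$. If $k-j<2^{h-1}$, the terms are at most $(L/\eps)L^{h-2}\eps^{-(h-1)}\le L^h/\eps$, while the term $(\lceil k/2\rceil,\eps)$ is at least $L^h/\eps$. Hence $j$ may be restricted to the range in \eqref{eq:b}, where $Q_{k-j}(\eps)=L^{h-1}\eps^{-b(k-j)}\le L^h$.

If $j\ge2^h$, then $Q_j(\delta)\ge L^h$. The best choice is $\delta=1$, which gives $L^h\eps^{-1-b(k-j)}$. If $j<2^h$, then $b(j)\ge b(k-j)$ by (a) and the induction hypothesis, and the term equals $L^h(\delta/\eps)\min\{\delta^{-b(j)},\eps^{-b(k-j)}\}$. It is largest at $\delta=\eps^{b(k-j)/b(j)}$. Both cases agree with \eqref{eq:b}, and \eqref{eq:b} gives $1\le b(k)\le h+1$.
\end{proof}

Part (d) derives Corollary~\ref{cor:b} from Theorems~\ref{thm:ub} and~\ref{thm:lb}.

\section{Structural Result}\label{sec:struct}

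\subsection{Rematching procedure}

Links $(x,y)$ and $(x',y')$ are \emph{nested} if $x<x'<y'<y$. A family is \emph{uncrossed} if any two such links of equal rank satisfy $f(y')\le f(x)$ or $f(y)\le f(x')$.

\begin{lemma}\label{lem:rematch}
Let $f$ be $\eps$-far from $(12\dots k)$-free. With probability at least $0.99$ over the offset, $f$ has a wide, uncrossed family of at least $\eps N/(8k)$ $k$-chains.
\end{lemma}

\begin{proof}
Among the families of $k$-chains of maximum size, take one that minimizes the sum of $(y-x)^2$ over all links. Suppose two nested links of equal rank had $f(x)<f(y')$ and $f(x')<f(y)$. Exchanging the tails of their chains would replace them by $(x,y')$ and $(x',y)$, and would lower the sum by $2(x'-x)(y-y')$. So the family is uncrossed.

Now choose the offset. Suppose a link of length $d=y-x$ violates wideness at a block of size $2^i$. Then $2^i>d$, and $x$ is among the last $\min\{2^i/\kappa,d\}$ points of the left half of that block. Each residue of $x$ modulo $2^i$ has probability at most $2/2^i$. So the link violates wideness with probability at most
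\[
2\sum_{i:\,2^i>d}\min\{1/\kappa,\,d/2^i\}\le\frac{2(\log\kappa+2)}\kappa\le\frac1{200k}.
\]
By Markov's inequality, with probability $0.99$ at most half of the chains have such a link. Discard them.
\end{proof}

\subsection{Growing suffixes}

Fix a wide, uncrossed family of $k$-chains, and let $m_v$ be the number of its chains split by $v$. For a point $p$ and $\tau\in(0,1]$, put
\[
\sigma_\tau(p)=\sum_{v:\,p\in v^\circ}\min\Big\{1,\frac{m_v}{\tau|v|}\Big\},\qquad K_0=4k^3\log\kappa.
\]
The subroutine $\Scan(p,\tau)$ considers each block $v\ni p$ with $|v|>1$, and queries each point of $v$ independently with probability $\min\{1,1/(\tau|v|)\}$. It makes at most $L/\tau$ queries in expectation.

\begin{lemma}\label{lem:scan}
If $\sigma_\tau(p)\ge K_0$, then $\Scan(p,\tau)$ finds a $k$-chain with probability at least $1/4$.
\end{lemma}

\begin{proof}
For each $v$ with $p\in v^\circ$, select each link split by $v$ independently with probability $\min\{1,1/(\tau|v|)\}$. The number of blocks with a selected link is a sum of independent indicators, with mean at least $K_0/2$. By Chebyshev's inequality, it is at least $k^3\log\kappa$ with probability at least $1/2$.

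In that event there are $k^2$ selected links of equal rank whose blocks differ pairwise in size by a factor of at least $\kappa$. If $v'\subsetneq v$ are two of these blocks, then $v'\subseteq v^\circ$, so the two links are nested by wideness. Write the links as $(x_i,y_i)$, from outermost to innermost. Since the family is uncrossed, the values $f(x_i)$ are distinct and are ordered in the same way as the values $f(y_i)$. By the Erd\H{o}s--Szekeres theorem, they are monotone along some $k$ indices. If they increase, these $x_i$ form a $k$-chain. If they decrease, these $y_i$ do.

Thus either the selected left endpoints contain a $k$-chain with probability at least $1/4$, or the selected right endpoints do. Distinct links have distinct left endpoints and distinct right endpoints. So each of the two random sets, taken on its own, can be coupled to be a subset of the queries.
\end{proof}

\subsection{The structural dichotomy theorem}

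\begin{theorem}\label{thm:struct}
For each integer $r\ge1$, there is a non-adaptive procedure with $\poly(k,r)\,L\eps^{-1-1/r}$ queries and the following property. Let $f$ be $\eps$-far from $(12\dots k)$-free. With probability at least $0.99$ over the offset, either the procedure finds a $k$-chain with probability at least $0.99$, or $f$ has a wide, $(r\kappa K_0)$-sparse family of at least $\eps N/(16k)$ $k$-chains.
\end{theorem}

\begin{proof}
Take the family from Lemma~\ref{lem:rematch}. Put $\gamma=\eps/(16k(r+1)\kappa K_0)$ and $\tau_i=\gamma^{1-i/r}$ for $0\le i\le r$. For each $0\le i<r$, the procedure runs $\Scan(p,\tau_i)$ at $O(\tau_{i+1}/\gamma)$ uniform points $p$. The expected cost is $O(rL\gamma^{-1-1/r})$, and we abort if this is exceeded by a large constant factor.

Let $U_i=\{p:\sigma_{\tau_i}(p)\ge K_0\}$ for $0\le i<r$, and let $U_{-1}=I_0$. By Lemma~\ref{lem:scan}, the procedure succeeds unless
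\begin{equation}\label{eq:U}
\tau_{i+1}|U_i|\le\gamma N\qquad\text{for all }-1\le i<r,
\end{equation}
the case $i=-1$ being automatic. So assume \eqref{eq:U}.

The \emph{level} of $v$ is the largest $i<r$ with $v^\circ\subseteq U_i$. For each $i<r-1$ and each point $p$, we have
\begin{equation}\label{eq:load}
\sum_{v\text{ of level }i:\ p\in v^\circ}\min\Big\{1,\frac{m_v}{\tau_{i+1}|v|}\Big\}<K_0.
\end{equation}
Indeed, the cores in this sum are nested, and the smallest one contains a point outside $U_{i+1}$.

Call a block of level $i<r-1$ \emph{light} if $m_v<\tau_{i+1}|v|$. Sum \eqref{eq:load} over $p\in U_i$ and use $|v|\le\kappa|v^\circ|$. This shows that the light blocks of level $i$ split at most $\kappa K_0\tau_{i+1}|U_i|\le\kappa K_0\gamma N$ chains. The maximal blocks of level $r-1$ are disjoint and have their cores in $U_{r-1}$, so they cover at most $\kappa\gamma N$ points. Hence blocks of level $r-1$ split at most $\kappa\gamma N$ chains.

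Discard every chain split by a light block or by a block of level $r-1$. This removes at most $(r+1)\kappa K_0\gamma N=\eps N/(16k)$ chains. Each splitting block of the remaining family contributes $1$ to \eqref{eq:load}, so each point lies in the cores of at most $rK_0$ of them. Those inside a block $J$ therefore have total size at most $\kappa\cdot rK_0|J|$.
\end{proof}

\begin{corollary}\label{cor:depth}
For fixed $k$, the same dichotomy holds with a procedure making $\tO(L/\eps)$ queries, and with a wide family of at least $\eps N/(32k)$ $k$-chains of depth at most $K=\tO(1)$.
\end{corollary}

\begin{proof}
Take $r=\lceil\log(1/\eps)\rceil$ and $K'=r\kappa K_0$. We use the standard John--Nirenberg iteration. Let $Z_t$ be the set of points lying in more than $2K't$ splitting blocks. It is a disjoint union of splitting blocks $J$, each strictly contained in exactly $2K't$ others. A point of $J\cap Z_{t+1}$ lies in more than $2K'$ splitting blocks inside $J$, so $|J\cap Z_{t+1}|\le|J|/2$ by sparseness. Thus $|Z_t|\le2^{-t}N$. Take $t=\lceil\log(32k/\eps)\rceil$ and discard the chains that meet $Z_t$. No remaining splitting block lies inside $Z_t$, so the depth is at most $2K't$.
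\end{proof}

\subsection{Gluing pieces}

Fix a block $I$, a set $E\subseteq I$ and a length $2\le s\le k$. Suppose that each block $v\subseteq I$ with $|v|>1$ comes with a random set $R_v\subseteq v$. A set $X\subseteq v$ is \emph{$t$-visible at $v$} if $R_v\cap X$ contains a $t$-chain with probability at least $1-1/(4k)$. A block $z$ is \emph{good} if $E\cap\bigcup_{z\subseteq v\subseteq I}R_v$ contains an $s$-chain with probability at least $3/4$.

Let $P\subseteq E$ be an $s$-chain, and choose a block $z\subseteq I$ that splits it, called its \emph{anchor}. This cuts $P$ into segments called \emph{pieces}. The two \emph{inner} pieces $P\cap z^0$ and $P\cap z^1$ are \emph{attached} to $z$. For $z\subsetneq v\subseteq I$, the part of $P$ in the half of $v$ that avoids $z$, if non-empty, is an \emph{outer} piece attached to $v$. A block with an attached piece splits $P$.

\begin{lemma}[Gluing]\label{lem:glue}
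Each block $v$ can be given a list of at most $2k^2$ pairs $(X,t)$, where $X\subseteq E\cap v$ is not $t$-visible at $v$, so that the following holds. If an $s$-chain in $E$ has an anchor that is not good, then it has a piece $H$, attached to some $v$, with $H\subseteq X$ and $|H|=t$ for some $(X,t)$ on the list of $v$.
\end{lemma}

\begin{proof}
A \emph{left certificate} of length $a$ for a block $u$ is a sequence of sets $X_1,X_2,\ldots\subseteq E$, lying to the left of $u$, with two properties. First, each point of $X_i$ is smaller than each point of $X_{i+1}$ in both position and value. Second, $X_i$ is $t_i$-visible at some block $v$ with $u\subsetneq v\subseteq I$, where $t_i\ge1$ and $\sum t_i=a$. Let $\theta(u,a)$ be the minimum, over these certificates, of the largest value used. Set $\theta(u,0)=-\infty$, and $\theta(u,a)=\infty$ if there is no certificate. A certificate for $u$ also serves every sub-block of $u$.

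For $0\le a<a'\le s$, put on the list of $v$ the set
\[
X(v,a,a')=\{x\in E\cap v^0:\ \theta(v,a)<f(x)<\theta(v^1,a')\},
\]
with $t=a'-a$. This set is not $t$-visible at $v$. Otherwise, appending it to an optimal certificate of length $a$ for $v$ would contradict the minimality of $\theta(v^1,a')$. Define right certificates, and their pairs, symmetrically. Each list has at most $s(s+1)\le2k^2$ pairs.

Suppose that no piece of $P$ is of the kind described in the lemma. Let $H_1,\dots,H_j$ be the pieces to the left of $z^1$, in order. They are attached to blocks $v_1\supsetneq\dots\supsetneq v_j=z$, with $H_i\subseteq v_i^0$ and $v_{i+1}\subseteq v_i^1$. Let $a_i=|H_1|+\dots+|H_i|$. We claim that $\theta(v_i^1,a_i)\le\max f(H_i)$. By induction on $i$, all values in $H_i$ exceed $\theta(v_i,a_{i-1})$. Since $H_i\not\subseteq X(v_i,a_{i-1},a_i)$, one of them is at least $\theta(v_i^1,a_i)$, as claimed.

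So $z^1$ has a left certificate of length $a_j$ with values at most $\max f(P\cap z^0)$. Symmetrically, $z^0$ has a right certificate of length $s-a_j$ with values at least $\min f(P\cap z^1)$. Together they consist of at most $k$ sets, increasing in position and value, each visible at a block containing $z$. By a union bound, $z$ is good.
\end{proof}

\section{The Algorithms}\label{sec:alg}

\subsection{High-level plan}

Each algorithm picks an offset, runs the procedure of Theorem~\ref{thm:struct} or Corollary~\ref{cor:depth}, and then runs a recursive subroutine. It suffices to show that the subroutine succeeds with probability at least $1/2$ whenever the promised family exists. A constant number of repetitions then gives probability $9/10$. We begin with the simplest of the three subroutines.

\subsection{Proof of Theorem~\ref{thm:k}: an algorithm for large $k$}

We prove the upper bound here and the lower bound in Section~\ref{sec:finish}. Apply Theorem~\ref{thm:struct} with $r=1$, and put $K=\kappa K_0$ and $B=4k^2K$.

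\begin{framed}
\noindent Subroutine $\Halve_j(I,\delta)$. \textbf{Output:} a subset of the block $I$.

Repeat $\lceil4\ln(4k)/\delta\rceil$ times. Pick $p\in I$ uniformly and add it to the output. If $j\ge1$, also add $\Halve_{j-1}(v,\delta/B)$ for each block $v$ with $p\in v\subseteq I$ and $|v|>1$.
\end{framed}

\begin{lemma}
Let $s\le k$ and $s<2^{j+1}$. If $I$ contains a $K$-sparse family $\calP$ of at least $\delta|I|$ $s$-chains, then $\Halve_j(I,\delta)\cap E(\calP)$ contains an $s$-chain with probability at least $1-1/(4k)$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $s=1$, which includes $j=0$, is clear. For $s\ge2$, anchor each chain at a minimal block containing more than $s/2$ of its points. This block splits the chain, and all pieces have length at most $s/2<2^j$.

Apply Lemma~\ref{lem:glue} with $E=E(\calP)$ and $R_v=\Halve_{j-1}(v,\delta/B)$. By induction, for each pair $(X,t)$ listed at $v$, the set $X$ contains fewer than $\delta|v|/B$ pieces of length $t$ attached to $v$. By sparseness, at most $2k^2(\delta/B)K|I|=\delta|I|/2$ chains have an anchor that is not good. The good anchors therefore cover at least $\delta|I|/2$ points, and each repetition succeeds with probability at least $3\delta/8$.
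\end{proof}

We query $\Halve_h(I_0,\delta)$ with $\delta=\eps/(16k)$. Its size is at most $L^h\prod_{i=0}^hO(B^i\log k/\delta)$, which is $k^{O(\log^2k)}\eps^{-h-1}(\log n)^h$. This also covers the cost $\poly(k)L/\eps^2$ of Theorem~\ref{thm:struct}.

\subsection{Proof of Theorem~\ref{thm:ub}: the non-adaptive algorithm}

By Lemma~\ref{lem:Q}(c), we may assume that $\eps$ is smaller than any given constant depending on $k$. Take $K$ from Corollary~\ref{cor:depth}, and put
\[
\Lambda=\lceil2\log(1/\eps)\rceil+1,\qquad K_1=16k^3K\Lambda,\qquad A=2KK_1.
\]
Let $C_1=2\ln(4k)$ and $C_s=32\ln(4k)\Lambda A^{k+1}C_{s-1}$ for $2\le s\le k$. All of these numbers are $\tO(1)$.

\begin{framed}
\noindent Subroutine $\Probe_s(I,q)$. \textbf{Output:} a subset of the block $I$, empty if $s=0$.

If $s\ge1$, then for each $M\in\{1,2,4,\dots\}$ with $M\le\min\{q,\eps^{-3}\}$, repeat the following $M$ times. Pick $p\in I$ uniformly and add it to the output. Also add $\Probe_{s-1}(v,q/(ML))$ for each block $v$ with $p\in v\subseteq I$ and $|v|>1$.
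\end{framed}

By induction on $s$, the output has size at most $(3\log(1/\eps)+3)^sq$, and it is stochastically increasing in $s$ and $q$. Let $\vol(\calP)$ be the size of the union of the splitting blocks of $\calP$.

\begin{lemma}\label{lem:main}
Let $1\le s\le k$. Let $\calP$ be a family of $m\ge\eps^2A^s|I|$ $s$-chains in a block $I$, of depth at most $K$. Let $\delta\in(0,1]$ satisfy $m\ge\delta\,\vol(\calP)$, and put $q=C_sw_s(\delta)|I|/m$. Then $\Probe_s(I,q)\cap E(\calP)$ contains an $s$-chain with probability at least $1-1/(4k)$.
\end{lemma}

Theorem~\ref{thm:ub} follows by taking $s=k$, $I=I_0$ and $\delta=\eps/(32k)$. The required budget is at most $C_kQ_k(\delta)=\tO(Q_k(\eps))$, and this also covers the cost $\tO(L/\eps)$ of Corollary~\ref{cor:depth}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $s$. For $s=1$ we have $q\le\eps^{-3}$, so at least $q/2=\ln(4k)|I|/m$ uniform points are drawn, which suffices.

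Let $s\ge2$. By Lemma~\ref{lem:Q}(b) we may assume $\delta\ge m/|I|\ge\eps^2A^s$. Put $E=E(\calP)$ and
\[
W=\frac{w_s(\delta)}L\ge1,\qquad\rho_v=\max\Big\{\delta,\frac{|E\cap v|}{|v|}\Big\},\qquad\nu_v=\frac{|E\cap v|}{K_1}.
\]
Discard the chains split by a block with $|E\cap v|<\delta|v|/(2K)$, leaving $E$ unchanged. The splitting blocks have total size at most $K\vol(\calP)$, so at most $m/2$ chains are lost. Every block that splits a remaining chain satisfies
\begin{equation}\label{eq:live}
|E\cap v|\ge\frac{\rho_v|v|}{2K},\qquad\text{that is,}\qquad\nu_v\ge\frac{\rho_v|v|}A.
\end{equation}

\paragraph{Choosing the anchors.}
A block $v$ that splits $P$ is \emph{expensive for $P$} if $w_{|P\cap v|}(\rho_v)>W$. Anchor $P$ at a minimal expensive block, or at its top block if no block is expensive. Writing $z$ for the anchor, we have two facts.
\begin{enumerate}
\item[(i)] An inner piece $H$ with $|H|\ge2$ and top block $y$ satisfies $w_{|H|}(\rho_y)\le W$. Indeed, $y\subsetneq z$ splits $P$, we have $P\cap y=H$, and $y$ is not expensive.
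\item[(ii)] An outer piece $H$ satisfies $Q_{|H|}(\delta)\le W/\rho_z$. Indeed, if $H$ exists, then $z$ is expensive and $j=|P\cap z|\le s-|H|$. By \eqref{eq:w}, $W\ge\min\{w_j(\rho_z),\rho_zQ_{s-j}(\delta)\}$, and the first term exceeds $W$. Now use Lemma~\ref{lem:Q}(a).
\end{enumerate}
For some power of two $\rho$, at least $m/(2\Lambda)$ remaining chains have $\rho\le\rho_z<2\rho$. From now on we consider only these chains and their pieces. Let
\[
R_v=\Probe_{s-1}(v,q'),\qquad q'=C_{s-1}A^{k+1}W/\rho.
\]

\paragraph{Sets with many pieces are visible.}
Suppose that $X\subseteq v$ contains a family $\calP'$ of $m'\ge\nu_v>0$ pieces of length $t$ attached to $v$, which are either all inner or all outer. We show that $X$ is $t$-visible at $v$. We have $t<s$, and \eqref{eq:live} gives $m'\ge\delta|v|/A\ge\eps^2A^t|v|$. So the induction hypothesis applies to $\calP'$, and it remains to compare the budget it requires with $q'$.

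If the pieces are outer, apply it with $\delta/A$. By Lemma~\ref{lem:Q}(c) and (ii), the required budget is at most $C_tQ_t(\delta/A)\le C_tA^kW/\rho\le q'$.

If the pieces are inner, then $v$ is an anchor, so $|v|/m'\le A/\rho$ by \eqref{eq:live}. For $t=1$ the budget is at most $C_1A/\rho\le q'$. For $t\ge2$, let $\beta$ be the minimum of $\rho_y$ over the top blocks $y$ of the pieces. Applying \eqref{eq:live} to the maximal such blocks, which are disjoint, gives
\[
\vol(\calP')\le2K|E\cap v|/\beta\le Am'/\beta.
\]
So we may apply the hypothesis with $\beta/A$. By Lemma~\ref{lem:Q}(c) and (i), $w_t(\beta/A)\le A^kW$. The required budget is at most $C_tA^{k+1}W/\rho\le q'$.

\paragraph{Hitting a good anchor.}
By Lemma~\ref{lem:glue}, the number of chains whose anchor is not good is at most
\[
\sum_{v\text{ splitting}}2k^2\cdot2\nu_v\le\frac{4k^2K|E|}{K_1}\le\frac m{4\Lambda}.
\]
Let $G$ be the union of the good anchors. It contains at least $m/(4\Lambda)$ points of $E$. It is also a disjoint union of blocks in which $E$ has density less than $2\rho$. Hence $|G|\ge m/(8\Lambda\rho)$.

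Let $M$ be the least power of two that is at least $2\ln(4k)|I|/|G|$. Then $M\le32\ln(4k)\Lambda\rho|I|/m$. This gives $M\le\eps^{-3}$ and $M\le MLq'\le q$. So $\Probe_s(I,q)$ performs $M$ repetitions with recursive budget at least $q'$. Each succeeds with probability at least $\frac34|G|/|I|$, and all of them fail with probability at most $1/(4k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ad}: the adaptive algorithm}

A \emph{window} is a set of points given by an interval of positions and an interval of values. One query decides whether a point is in a window. In this subsection, $\tO$ and $\tOm$ hide powers of $K$ and $\log(2/\delta)$. Theorem~\ref{thm:ad} follows from Corollary~\ref{cor:depth} and the next lemma.

\begin{lemma}
For $1\le s\le k$, there is an adaptive algorithm $\Find_s(I,X,\delta)$ that always makes $\tO(L/\delta)$ queries and returns either an $s$-chain in $X\cap I$ or failure. If the window $X$ contains a wide family of at least $\delta|I|$ $s$-chains in the block $I$, of depth at most $K$, then it succeeds with probability at least $1/2$.
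\end{lemma}

\begin{proof}
We use induction on $s$. For $s=1$, sample $\lceil1/\delta\rceil$ points. Let $s\ge2$, and write the chains of the family as $x_1<\dots<x_s$. We first give two routines. Each takes a block $v$ and a number $\rho\ge\tOm(\delta)$, and makes $\tO(L/\rho)$ queries. Under the stated assumption, each finds an $s$-chain in $X$ with probability at least $3/4$.

\paragraph{Routine A: a known separator.}
Assume we know $1\le a<s$ and a position $c$ such that at least $\rho|v|$ chains in $v$ have $x_a\le c<x_{a+1}$. For a value $\theta$, consider two calls on $v$ with density $\rho/3$. The \emph{low} call runs $\Find_a$ on $\{x\in X:x\le c,\ f(x)\le\theta\}$. The \emph{high} call runs $\Find_{s-a}$ on $\{x\in X:x>c,\ f(x)>\theta\}$. If both succeed, their outputs form an $s$-chain.

Sort these chains by $f(x_a)$. Call a chain \emph{central} if at least a third of the chains come no later than it and at least a third come no earlier. At least a third are central. So with probability $0.9$, a sample of $O(1/\rho)$ points of $v$ includes the point $x_a$ of a central chain. Let $\theta^*$ be its value. The promise of the low call holds for all $\theta\ge\theta^*$, and that of the high call for all $\theta\le\theta^*$.

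Run a binary search over the sampled values. Move up if the low call fails, and otherwise move down if the high call fails. Repeat each call $O(\log(2/\rho))$ times, so that with probability $0.9$ no call fails while its promise holds. Then the search never loses $\theta^*$, and it ends with both calls succeeding.

Exchanging the roles of positions and values gives the same result when we know $\theta$ such that $\rho|v|$ chains in $v$ have $f(x_a)\le\theta<f(x_{a+1})$.

\paragraph{Routine B: an enclosing pair.}
Assume we know a $2$-chain $x<y$ in $X\cap v$ such that at least $\rho|v|$ chains lie in $[x,y)$. Put $\theta=f(x)$. For some $0\le a\le s$, at least $\rho|v|/(s+1)$ of these chains have exactly $a$ values that are at most $\theta$. We try every $a$, with density $\rho/(s+1)$. For $0<a<s$, use Routine A with the known value $\theta$. For $a=0$, run $\Find_{s-1}$ on the part of $X$ to the right of $x$ and above $\theta$, and prepend $x$. For $a=s$, run it on the part of $X$ to the left of $y$ with values at most $\theta$, and append $y$.

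\paragraph{Marked blocks.}
For some $a$, at least $\delta|I|/k$ chains have exactly $a$ points in the left half of their top block. Keep these, and let $n_z$ count those with top block $z$. By the depth bound, blocks with $n_z<\delta|z|/(2kK)$ account for at most $\delta|I|/(2k)$ chains. So there are a power of two $\tau\ge\tOm(\delta)$ and a number $\delta_1=\tOm(\delta)$ such that at least $2\delta_1|I|$ chains have $\tau\le n_z/|z|<2\tau$. Keep only these.

For each block $v\subseteq I$, let $R_v$ consist of $\lceil6/\tau\rceil$ uniform points of $v$, drawn once and queried only when needed. Call $v$ \emph{marked} if $R_v\cap X$ contains a $2$-chain $x_v<y_v$ with $x_v\le\min v^\circ$ and $y_v\in v^1$.

Sort the kept chains with top block $z$ by $f(x_a)$. By wideness, a point $x_a$ from the lower half and a point $x_{a+1}$ from the upper half together mark $z$; a median chain counts in both halves. So $z$ is marked with probability at least $1-2e^{-3}>0.9$. By Markov's inequality, with probability at least $0.8$, at least $\delta_1|I|$ kept chains have a marked top block. Assume this happens.

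\paragraph{Exposed blocks.}
A marked block is \emph{exposed} if it is not contained in the core of a marked block. A marked block $z$ that is not exposed lies in the core of an exposed one, namely the largest marked $v$ with $z\subseteq v^\circ$. Assign each kept chain with a marked top block $z$ to $z$ or to this $v$, accordingly.

Exposed blocks whose cores share a point differ in size by a factor less than $\kappa$. Each point therefore lies in the cores of at most $\log\kappa$ exposed blocks, and the exposed blocks have total size at most $\kappa\log\kappa\cdot|I|$. By the depth bound, at most $2K\tau|v|$ chains are assigned to $v$.

Ignore the blocks that receive fewer than $\delta_1|v|/(2\kappa\log\kappa)$ chains, which loses at most $\delta_1|I|/2$ chains. By pigeonhole, there is a power of two $\rho$ with $\tOm(\delta)\le\rho\le2K\tau$ such that the exposed blocks receiving between $\rho|v|$ and $2\rho|v|$ chains receive $\tOm(\delta|I|)$ chains in total. Their cores cover an $\tOm(\delta/\rho)$ fraction of $I$. In each such $v$, either $\rho|v|/2$ assigned chains have top block $v$, or $\rho|v|/2$ of them lie in $v^\circ\subseteq[x_v,y_v)$. In the first case Routine A applies with $c=\max v^0$, and in the second Routine B applies.

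\paragraph{The algorithm.}
Try all $\tO(1)$ choices of $a,\tau,\rho$ in the above ranges, using the same sets $R_v$ for all $\rho$. For each choice, pick $\tO(\rho/\delta)$ uniform points $p\in I$, enough to hit the above cores with probability $0.9$. For each $p$, query $R_v$ for all $v$ with $p\in v\subseteq I$. This reveals which of these blocks are exposed. Run both routines, with density $\rho/2$, on each exposed $v$ with $p\in v^\circ$.

The success probability is at least $0.8\cdot0.9\cdot0.75>1/2$. Since $\rho\le2K\tau$, the cost is $\tO(\rho/\delta)\cdot\tO(L/\tau+L/\rho)=\tO(L/\delta)$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

An \emph{ordering} of an interval is an injective function on it, taken up to increasing relabeling of the values. For distributions $\calD_0,\calD_1$ on orderings and a set $S$ of positions, let $\Delta(S)$ be the total variation distance between the orderings they induce on $S$. The following reduction is Fischer's Ramsey argument~\cite{F04}.

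\begin{lemma}\label{lem:ramsey}
Suppose that orderings of $[n]$ drawn from $\calD_0$ have no $k$-chain, and that those drawn from $\calD_1$ have $\eps n$ disjoint $k$-chains with probability at least $0.99$. If $\Delta(S)\le|S|/q$ for all $S$, then every non-adaptive $\eps$-tester makes at least $0.3q$ queries.
\end{lemma}

\begin{proof}
Let $\alpha_S(\pi,V)$ be the probability that the tester accepts, given that it queries $S$ and sees the set of values $V$ in the order $\pi$. Color each $n$-subset of $\mathbb N$ by the list of numbers $\lfloor100\,\alpha_S(\pi,V)\rfloor$ over all $S$ and $\pi$, where $V$ consists of its $|S|$ smallest elements. By Ramsey's theorem there is an infinite monochromatic set $Y$. For $V\subseteq Y$, the number $\alpha_S(\pi,V)$ is then determined by $S$ and $\pi$ up to $0.01$. Realize all orderings with values in $Y$. A tester with $q'$ queries must satisfy $\frac23-(\frac13+0.01)\le q'/q+0.01$.
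\end{proof}

\subsection{Gadgets and monotonicity testing}

Fix an integer $\ell$. All densities in this subsection and the next are powers of two in $[2^{10-\ell},1]$. Blocks are the dyadic subintervals of the interval under consideration.

\begin{definition}
For $k\ge2$, the triple $(k,\delta,q)$ is \emph{realizable} if every interval $I$ of length $2^t$, with $t\ge2k\ell$, carries a pair $(\calD_0,\calD_1)$ of distributions on orderings, called a \emph{gadget}, with the following properties.
\begin{enumerate}
\item[(G1)] For $e\in\{0,1\}$, chains in orderings drawn from $\calD_e$ have length at most $k-1+e$.
\item[(G2)] With probability at least $0.99$, an ordering drawn from $\calD_1$ has $8^{-k}\delta|I|$ disjoint $k$-chains.
\item[(G3)] $\Delta(S)\le|S|/q$ for every $S\subseteq I$.
\end{enumerate}
\end{definition}

Since $\Delta(S)\le\min\{1,|S|\}$, we may always assume $q\ge1$. We also declare $(1,\delta,1/\delta)$ realizable. Its gadget is a set of \emph{raised} points, which is empty under $\calD_0$ and is a uniform subset of size $\delta|I|$ under $\calD_1$. The distance between the two distributions of its intersection with $S$ is at most $\delta|S|$.

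A block is \emph{$S$-branching} if $S$ meets both of its halves. A non-empty set $S$ has exactly $|S|-1$ branching blocks.

\begin{lemma}\label{lem:base}
The triple $(2,\delta,\ell/\delta)$ is realizable.
\end{lemma}

\begin{proof}
Let $\calD_0$ be the decreasing ordering. For $\calD_1$, divide $I$ into $1/\delta$ equal blocks, and choose one of them and an integer $i\in[\ell]$ uniformly. In each of its sub-blocks of size $2^i$, move the left half just below the right half. There is no $3$-chain, and there are $\delta|I|/2$ disjoint $2$-chains. The ordering of $S$ changes only if an $S$-branching block is modified. Any given block is modified with probability at most $\delta/\ell$.
\end{proof}

\subsection{Composing gadgets}

\begin{lemma}\label{lem:compose}
Let $2\le j<k$ and $D=2^d\ge1$. If $(j,D\delta,q_1)$ and $(k-j,\delta,q_2)$ are realizable, then so is $(k,\delta,q)$, where
\[
q=\frac{D\ell}8\,\min\Big\{\frac{q_1}{d+1},\,q_2\Big\}.
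\]
\end{lemma}

\begin{proof}
\textbf{The construction.} Choose $i\in[\ell]$ uniformly, and divide $I$ into blocks of size $2^{2(k-1)\ell+d+i}$. Since $d\le\ell-10$, there are at least $2^{10}$ of them. Each block lies entirely above the next. The blocks are filled independently, as follows.

For a block $v$, choose uniform bits $e_0,e_1$, conditioned on $e_0=e_1$ under $\calD_1$ and on $e_0\ne e_1$ under $\calD_0$. Divide $v^0$ into $D$ equal \emph{cells}, each lying entirely above the next. One uniformly chosen cell receives a sample from distribution $e_0$ of the first gadget. The other cells are decreasing.

Independently, $v^1$ receives a sample from distribution $e_1$ of the second gadget. If $k-j\ge2$, this sample is placed above $v^0$. If $k-j=1$, the raised points are placed above $v^0$ and the other points of $v^1$ below $v^0$, with both sets in decreasing order.

\medskip\noindent\textbf{Property (G1).} Every chain lies in a single block $v$. Suppose that $k-j=1$ and the chain uses a point of $v^1$ that is not raised. That point must come first, and at most one raised point can follow it, so the length is at most $2\le k-1$. Any other chain has at most $j-1+e_0$ points in $v^0$ and at most $k-j-1+e_1$ points in $v^1$. Its length is at most $k-2+e_0+e_1$.

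\medskip\noindent\textbf{Property (G2).} Under $\calD_1$, with probability at least $\frac12(0.99)^2>0.49$, both bits of $v$ equal $1$ and both samples contain the chains promised by (G2). A cell has size $|v|/(2D)$. So $v$ then contains at least $8^{-(k-1)}\delta|v|/2$ disjoint $k$-chains. By Chebyshev's inequality, with probability at least $0.99$ this happens in at least a quarter of the blocks.

\medskip\noindent\textbf{Property (G3).} Fix $S$, and let $\phi_r(J)=\min\{1,|S\cap J|/q_r\}$ for $r=1,2$. Let $\lambda_e$ and $\mu_e$ be the distributions of what $S$ sees in $v^0$ and in $v^1$, respectively, when the relevant bit is $e$. The ordering of $S\cap v$ is a function of these two observations. Their joint distributions under $\calD_1$ and $\calD_0$ differ by the signed measure $\frac12(\lambda_1-\lambda_0)\otimes(\mu_1-\mu_0)$. Hence the distance in $v$ is at most the product of the distances in its halves, which is at most
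\[
\Delta_v=\frac1D\sum_{\text{cells }J\text{ of }v^0}\phi_1(J)\,\phi_2(v^1).
\]
Summing over the independent blocks and averaging over $i$ gives $\Delta(S)\le\frac1\ell\sum_v\Delta_v$. Here $v$ ranges over the blocks of all $\ell$ possible sizes.

Let $S_1$ and $S_2$ be independent subsamples of $S$, where $S_r$ keeps each point independently with probability $1/q_r$. Then $\phi_r(J)\le2\Pr[S_r\cap J\ne\emptyset]$. Writing $c_v$ for the number of cells of $v^0$ that meet $S_1$, we get
\[
\sum_v\Delta_v\le\frac4D\,\mathbb E\sum_{v:\,S_2\cap v^1\ne\emptyset}c_v.
\]
Split each non-zero term as $1+(c_v-1)$. A block $v$ with a non-zero term is $(S_1\cup S_2)$-branching, so the ones add up to at most $|S_1|+|S_2|$. The number $c_v-1$ counts the $S_1$-branching blocks inside $v^0$ that are larger than a cell. Each $S_1$-branching block is counted in this way for at most $d$ choices of $v$. Therefore
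\[
\Delta(S)\le\frac4{D\ell}\,\mathbb E\big[(d+1)|S_1|+|S_2|\big]=\frac{4|S|}{D\ell}\Big(\frac{d+1}{q_1}+\frac1{q_2}\Big)\le\frac{|S|}q.\qedhere
\]
\end{proof}

\subsection{Proofs of the lower bounds}\label{sec:finish}

Let $\eps$ be sufficiently small in terms of $k$. Put $\ell=\lfloor\log n/(2k)\rfloor$, and let $\eps'\le1$ be the power of two in $[2\cdot8^k\eps,\,4\cdot8^k\eps)$. Suppose that $(k,\eps',q)$ is realizable. Place its gadget on the first $2^{\lfloor\log n\rfloor}$ positions, and fill the rest with smaller values in decreasing order. Then (G2) gives $8^{-k}\eps'n/2\ge\eps n$ disjoint $k$-chains. By Lemma~\ref{lem:ramsey}, every non-adaptive $\eps$-tester makes at least $0.3q$ queries.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose first that $\ell<\log(1/\eps)+10$. Then $Q_k(\eps)=\tO(1/\eps)$ by Lemma~\ref{lem:Q}(b). Let $\calD_0$ be the decreasing ordering. Since $\eps n\ge1$, we can fix $\lfloor1/(2k\eps)\rfloor$ disjoint intervals of length $k\lceil\eps n\rceil$. Let $\calD_1$ reverse the order inside a uniformly random one. Lemma~\ref{lem:ramsey} gives the bound $\Omega_k(1/\eps)$.

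Otherwise $\ell=\Omega_k(L)$, and all densities in $[\eps',1]$ are allowed. We show by induction on $s\le k$ that $(s,\delta,\tOm(Q_s(\delta)))$ is realizable for every power of two $\delta\in[\eps',1]$. The case $s=1$ holds by definition, and $s=2$ is Lemma~\ref{lem:base}.

For $s\ge3$, take a pair $(j,\delta')$ that attains the maximum defining $Q_s(\delta)$. We may assume $j\ge2$, because the terms with $j=1$ are at most $L/\delta$, which is the term $(s-1,\delta)$. Round $\delta'$ down to a power of two. By Lemma~\ref{lem:Q}(b), this loses at most a factor of $2$. Lemma~\ref{lem:compose} with $D=\delta'/\delta$ completes the step, at a further loss of $O_k(\log(1/\eps))$. Finally, $Q_k(\eps')=\Omega_k(Q_k(\eps))$ by Lemma~\ref{lem:Q}(c).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:k}]
Since $\log n\ge\eps^{-h-1}$ and $\eps$ is small, we have $\ell\ge\log(1/\eps)+10$ and $\ell=\Omega_k(L)$. By Lemma~\ref{lem:base} and by Lemma~\ref{lem:compose} with $D=1$, the triple $(2^i,1,\Omega_k(L^i))$ is realizable for $1\le i\le h$.

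We claim that $(2^{i+1}-1,\eps',\Omega_k(L^i\eps^{-i-1}))$ is realizable for $0\le i\le h$. This is clear for $i=0$. For $i\ge1$, apply Lemma~\ref{lem:compose} with $j=2^i$ and $D=1/\eps'$. It gives
\[
q=\Omega_k\Big(\frac L\eps\,\min\Big\{\frac{L^i}{\log(1/\eps)},\,\frac{L^{i-1}}{\eps^i}\Big\}\Big)=\Omega_k\Big(\frac{L^i}{\eps^{i+1}}\Big),
\]
because $L\ge\eps^{-i-1}$. Taking $i=h$ completes the proof.
\end{proof}

\end{document}
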